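\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\sU}{\mathscr U}
\newcommand{\sD}{\mathscr D}
\newcommand{\sF}{\mathscr F}
\newcommand{\fM}{\mathfrak M}
\newcommand{\bR}{\mathbb R}
\newcommand{\bP}{\mathbb P}
\newcommand{\bV}{\mathbb V}
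\newcommand{\bH}{\mathbb H}
\newcommand{\dual}[2]{\langle\!\langle #1,\,#2\rangle\!\rangle}

\begin{document}

\title{Quasi-linear Reflected Backward Stochastic Partial Differential Equations with Measurable Obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study quasi-linear reflected backward stochastic partial differential equations (RBSPDEs) on an arbitrary open set, with one or two obstacles that are only assumed to be predictable. The coefficients are continuous, monotone, coercive and of linear growth. The Skorohod condition is imposed on fine upper and lower limits of the obstacles. With one obstacle, a solution exists if and only if the obstacle is dominated by an It\^o field, and its norm obeys a two-sided estimate. With two obstacles, a solution exists if and only if a condition of Mokobodzki type holds. In both cases the solution is unique and a comparison principle holds. In particular, quasi-continuity of the obstacle, compatibility at the terminal time and Lipschitz continuity of the coefficients can all be removed from the well-posedness theorem of Qiu and Wei.
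\end{abstract}

{\bf AMS Subject Classification:} 60H15; 31B15; 35K86; 47H05

{\bf Keywords:} reflected backward stochastic partial differential equation, measurable obstacle, double obstacle problem, parabolic potential, fine limit, monotone operator.

\section{Introduction}

Fix a horizon $T\in(0,\infty)$, a nonempty open set $\cO\subset\bR^d$, and a complete probability space $(\Omega,\sF,\bP)$ carrying an $m$-dimensional Brownian motion $W$ with augmented natural filtration $\{\sF_t\}_{t\ge0}$. Put $Q=(0,T]\times\cO$. We study the following RBSPDE, with zero Dirichlet data:
\begin{equation}\label{RBSPDE}
\left\{\begin{aligned}
&-du=\big[\nabla\cdot A(t,x,u,\nabla u,v)+f(t,x,u,\nabla u,v)\big]\,dt+\mu(dt,x)-\nu(dt,x)-v\,dW_t;\\
&u(T)=G;\qquad \xi\le u\le\eta,\quad d\bP\otimes dt\otimes dx\text{-a.e.};\\
&\int_Q(u^*-\xi^*)\,d\mu=\int_Q(\eta_*-u_*)\,d\nu=0,\quad\text{a.s.}\qquad\text{(Skorohod condition)}
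\end{aligned}\right.
\end{equation}
The obstacles $\xi,\eta$ are predictable fields with values in $[-\infty,\infty]$, and $\eta\equiv+\infty$ gives the problem with one obstacle. The stars denote the fine upper and lower limits \eqref{fine}, which leave continuous functions unchanged. Definition \ref{def-sol} says precisely what a solution $(u,v,\mu,\nu)$ is.

Reflected backward stochastic differential equations (BSDEs) were introduced by El Karoui et al.\ \cite{EKPPQ}, and with two barriers by Cvitani\'c and Karatzas \cite{CK}. Their partial differential counterparts describe optimal stopping problems and Dynkin games with random coefficients. They were first solved for semilinear equations whose obstacles are It\^o processes \cite{CPY,OSZ,YT}. Qiu and Wei \cite[Theorem 4.12]{QW} proved well-posedness for quasi-linear equations on general domains. They treat one obstacle, which is quasi-continuous, is dominated by an It\^o field and satisfies $\xi(T)\le G$. Their coefficients are Lipschitz perturbations of a linear super-parabolic operator. Fu, Horst and Qiu \cite{FHQ} added nonzero boundary data and a maximum principle, again with a quasi-continuous obstacle and Lipschitz coefficients. For forward equations with one or two regular obstacles, see Denis, Matoussi and Zhang \cite{DMZ,DMZ2}.

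Irregular obstacles are understood in two neighbouring settings. For BSDEs, Peng and Xu \cite{PX} allow one or two square integrable barriers, and they test the Skorohod condition against c\`adl\`ag processes lying between barrier and solution. For deterministic parabolic equations, the linear theory is due to Mignot and Puel \cite{MP} and Pierre \cite{P79,P80}. Klimsiak \cite{K12} showed that a semilinear problem with one measurable obstacle is solvable exactly when the obstacle lies below a parabolic potential. Two measurable obstacles are treated in \cite{K13} and, with measure data, in \cite{KR}. These three papers use the diffusion generated by a linear leading operator. For the $p$-Laplacian with one irregular obstacle, the least supersolution is studied in \cite{LP}.

We determine exactly for which obstacles \eqref{RBSPDE} is well posed.
\begin{itemize}
\item With one obstacle, a solution exists if and only if $\xi$ is dominated by an It\^o field. This is equivalent to the finiteness of an explicit quantity $[\xi]$, which controls the norm of the solution from above and from below (Theorem \ref{thm-one}).
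\item With two obstacles, a solution exists if and only if some field between $\xi$ and $\eta$ satisfies the first line of \eqref{RBSPDE} with some pair of measures of finite energy (Theorem \ref{thm-two}). The obstacles may touch.
\item In both cases the solution is unique. The coefficients need only be continuous, of linear growth, and satisfy backward versions of the monotonicity and coercivity conditions of \cite{KrR}.
\end{itemize}
For the obstacles of \cite{QW} our solution is theirs (Proposition \ref{prop-qc}). To our knowledge, the result for two measurable obstacles and a nonlinear flux $A$ is new even for deterministic data. We do not treat fluxes of superlinear growth or non-coercive equations. Remark \ref{rmk-sharp} shows that our estimates fail without coercivity.

The linear part of the proof builds on known ideas. Splitting a solution into an It\^o field and a forward potential comes from \cite{QW}, and dominating It\^o fields by potentials comes from \cite{P79,DMZ}. To locate the reflecting measure we combine a device from optimal stopping \cite{Ma,EK} with a penalized form of Hunt's switching identity. Left upper limits of the reward already appear in \cite{EK}. Two obstacles are reduced to one by Bismut's iteration \cite{Bi}.

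The nonlinear problem with two obstacles needs a further argument, because the equation with frozen coefficients may have no solution at all (Remark \ref{rmk-two}). We solve it for a dense set of forcing terms, extend the solution map by continuity, and find a fixed point by a monotonicity argument. An inequality of Kato type then shows that the reaction at this fixed point is a measure.

Section 2 contains the notation and the assumptions. Section 3 develops the potential theory and an It\^o inequality for equations whose measures may have atoms in time. The main theorems are proved in Section 4. Section 5 relates them to the quasi-continuous theory and discusses the hypotheses.

\section{Preliminaries}

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and norm of $L^2=L^2(\cO)$ and of its powers. The space $H^1_0=H^1_0(\cO)$ has the scalar product $\langle\phi,\psi\rangle_1=\langle\phi,\psi\rangle+\langle\nabla\phi,\nabla\psi\rangle$, and its pairing with $H^{-1}$ is also written $\langle\cdot,\cdot\rangle$. Set
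$$L=\Delta-1,\qquad\text{so that}\qquad\langle-L\phi,\psi\rangle=\langle\phi,\psi\rangle_1 .$$
The Dirichlet semigroup $P_t=e^{tL}$ is strongly continuous, with norm at most $e^{-t}$, on $H^1_0$, $L^2$ and $H^{-1}$. For $t>0$ it maps $H^{-1}$ into $H^1_0$.

A field is called predictable if it is measurable for the product of the predictable $\sigma$-algebra and $\mathcal B(\cO)$. Inequalities between fields hold $d\bP\otimes dt\otimes dx$-a.e. Integrals with no measure displayed are taken with respect to $dt\,dx$. For a separable Hilbert space $\mathbb B$, let $\cL^2(\mathbb B)$ and $\cL^2_\infty(\mathbb B)$ be the spaces of square integrable predictable $\mathbb B$-valued processes on $[0,T]$ and on $[0,\infty)$. We abbreviate
$$\cV=\cL^2(H^1_0),\qquad\cV^*=\cL^2(H^{-1}),\qquad\dual Fu=E\int_0^T\langle F,u\rangle\,dt,\qquad Q_\infty=[0,\infty)\times\cO .$$
The symbol $\|\cdot\|_2$ is the $L^2$ norm on $\Omega\times Q$ or, for terminal values, on $\Omega\times\cO$. The space $\cH$ consists of those $u\in\cV$ that have an adapted version with c\`adl\`ag paths in $L^2$ and
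$$\|u\|_\cH^2=E\sup_{t\le T}\|u(t)\|^2+\|u\|_\cV^2<\infty .$$

Let $B$ be a $d$-dimensional Brownian motion on an auxiliary space, with probability $\bP'$ and expectation $E'$. Given $t>0$ and $x\in\cO$, put $Z_s=(t-s,x+\sqrt2B_s)$. For a Borel function $h$ with values in $[-\infty,\infty]$, define
\begin{equation}\label{fine}
h^*(t,x)=\lim_{\eps\downarrow0}\ \esssup_{0<s<\eps}h(Z_s),\qquad h_*=-(-h)^* .
\end{equation}
The limit is $\bP'$-a.s.\ constant by Blumenthal's law. Since $Z$ spends no time in a Lebesgue null set, $h^*$ is defined at every point and depends only on the a.e.\ class of $h$. We say that $h$ has a \emph{fine limit} at a point if $h^*=h_*\in\bR$ there. At such a point $(k+h)^*=k^*+h^*$ for every $k$. For a random field, \eqref{fine} is applied for each $\omega$, and the result is jointly measurable by Fubini's theorem.

Throughout, $G\in L^2(\Omega,\sF_T;L^2)$. The coefficients satisfy the following conditions, with constants $\alpha,\Lambda>0$ and a nonnegative $\gamma\in\cL^2(L^2)$.

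\medskip\noindent
$(\cA1)$ {\it The $\bR^d\times\bR$-valued map $(A,f)(\omega,t,x,\vartheta,p,z)$ is predictable in $(\omega,t,x)$ and continuous in $(\vartheta,p,z)\in\bR\times\bR^d\times\bR^m$, and}
$$|A|+|f|\le\Lambda(|\vartheta|+|p|+|z|)+\gamma .$$
$(\cA2)$ {\it (Monotonicity) If $\delta$ denotes the increment between any two values of $(\vartheta,p,z)$, then}
$$2\,\delta A\cdot\delta p-2\,\delta f\,\delta\vartheta+|\delta z|^2\ge-\Lambda|\delta\vartheta|^2 .$$
$(\cA3)$ {\it (Coercivity)} $\quad 2A\cdot p-2f\vartheta+|z|^2\ge\alpha(|p|^2+|z|^2)-\Lambda\vartheta^2-\gamma^2$.

\medskip
By $(\cA1)$, the map
$$N(u,v)=\nabla\cdot A(u,\nabla u,v)+f(u,\nabla u,v)$$
is continuous and of linear growth from $\cV\times\cL^2((L^2)^m)$ to $\cV^*$. Unless stated otherwise, constants $C$ depend only on $\alpha$, $\Lambda$ and $T$.

\begin{rmk}\label{rmk-QW}
In \cite{QW}, $f$ is Lipschitz and $A=a^\top p+\sigma z+g$ with bounded $a,\sigma$, where
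$$2a-\varrho\sigma\sigma^\top\ge\lambda,\qquad|\delta g|\le C|\delta\vartheta|+\tfrac\kappa2|\delta p|+\beta^{1/2}|\delta z|,\qquad\lambda-\kappa-\varrho'\beta>0,\qquad\tfrac1\varrho+\tfrac1{\varrho'}=1 .$$
By Young's inequality, the left side of $(\cA2)$ is then at least $c(|\delta p|^2+|\delta z|^2)-C|\delta\vartheta|^2$ with $c>0$. So $(\cA1)$--$(\cA3)$ hold, with $\gamma$ a multiple of $|f(0,0,0)|+|g(0,0,0)|$. Our conditions are strictly weaker. On a set of finite measure they admit $A=(|p|-1)^+p/|p|$, which is not strictly monotone, and $f=-\vartheta^{1/3}$, which is not Lipschitz.
\end{rmk}

\section{Auxiliary results}

We work on the whole half-line, so that mass at time $T$ needs no separate treatment.

\subsection{It\^o fields}

Let $\sU$ be the space of \emph{It\^o fields}, that is, of $\psi\in\cL^2_\infty(H^1_0)$ such that $\psi(0)\in L^2$ and
$$-d\psi=F\,dt-z\,dW,\qquad F\in\cL_\infty^2(H^{-1}),\quad z\in\cL_\infty^2((L^2)^m).$$
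We call $F$ the drift. The norm $\|\psi\|_\sU$ is the sum of the norms of $\psi$, $F$ and $z$. By \cite{KrR}, $\psi$ has continuous paths in $L^2$ and $d\|\psi\|^2=2\langle\psi,d\psi\rangle+\|z\|^2dt$. Consequently $E\|\psi(t)\|^2\to0$ as $t\to\infty$, and $E\sup_t\|\psi(t)\|^2\le C\|\psi\|_\sU^2$. The restrictions of It\^o fields to $[0,T]$ form the space called $\sU$ in \cite{QW}.

We use the standard linear theory (see \cite[Section 3.1]{QW}). For $F\in\cV^*$, the equation
\begin{equation}\label{linear}
-d\phi=(L\phi+F)\,dt-z\,dW\ \text{ on }[0,T],\qquad\phi(t)=P_{t-T}G\ \text{ for }t\ge T,
\end{equation}
has a unique solution $\phi_F\in\sU$, and $\|\phi_F\|_\sU\le C(\|F\|_{\cV^*}+\|G\|_2)$. We write $KF$ for the solution with terminal value $0$.

\begin{lem}\label{lem-dense}
Call $\psi\in\sU$ elementary if $\psi=\sum_{i\le n}a_i(t)e_i(x)$, where $e_i\in C_c^\infty(\cO)$ and the $a_i$ are It\^o processes vanishing after a deterministic time. Elementary fields are dense in $\sU$.
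\end{lem}
\begin{proof}
As $\eps\downarrow0$, $P_\eps\psi\to\psi$ in $\sU$, and the drift and diffusion of $P_\eps\psi$ are $H^1_0$-valued. Apply to $P_\eps\psi$ the $H^1_0$-orthogonal projections onto increasing finite-dimensional subspaces of $C_c^\infty(\cO)$ with dense union. Then multiply by a smooth cut-off in time.
\end{proof}

\subsection{Parabolic potentials and fine limits}

Put $\bH=L^2(Q_\infty)$ and $\bV=L^2(0,\infty;H^1_0)$. Let $\mathsf k(t,x,y)$ be the kernel of $P_t$, with $\mathsf k=0$ for $t\le0$. It is $e^{-t}$ times the transition density of $\sqrt2B$ killed on leaving $\cO$. For a measure $\mu$ on $Q_\infty$ and $\lambda\ge0$, define at every point
$$R_\lambda\mu(t,x)=\int e^{-\lambda(t-s)}\mathsf k(t-s,x,y)\,\mu(ds,dy),\qquad R=R_0,\qquad J_\lambda=\lambda R_\lambda .$$
Functions are identified with densities. On $\bH$ and on $\bV$, the operator $J_\lambda$ has norm at most $\lambda/(1+\lambda)$ and tends strongly to the identity as $\lambda\to\infty$. For $\mu\ge0$, the Chapman--Kolmogorov equation gives, everywhere,
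\begin{equation}\label{resolvent}
J_\lambda R\mu=R(\lambda R_\lambda\mu)=\int(1-e^{-\lambda(t-s)})\,\mathsf k\,d\mu\ \uparrow\ R\mu\qquad(\lambda\uparrow\infty).
\end{equation}
For $g\in\bH$, the function $q=Rg$ solves $\partial_tq=Lq+g$, $q(0)=0$, with $q\in\bV$ and $\partial_tq\in\bH$. Integrating $\frac d{dt}\langle Rg,Rg'\rangle$ over $(0,\infty)$ yields
\begin{equation}\label{energy}
2\langle Rg,Rg'\rangle_\bV=\int(g'Rg+gRg'),\qquad g,g'\in\bH .
\end{equation}

The \emph{potentials} form the closed convex cone
$$\cP=\{q\in\bV:\ J_\lambda q\le q\text{ for all }\lambda>0\}.$$
They are nonnegative, as one sees by letting $\lambda\downarrow0$. For $q\in\cP$ set $q^\lambda=J_\lambda q$ and $\mu^\lambda=\lambda(q-q^\lambda)\ge0$, so that $q^\lambda=R\mu^\lambda$. Applying \eqref{energy} to these approximations of $q,r\in\cP$ gives
\begin{equation}\label{mutual}
\langle q,r\rangle_\bV\ge0,\qquad\int r\,\mu^\lambda\le2\|r\|_\bV\|q\|_\bV .
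\end{equation}
Following \cite{P79}, let $\cC$ be the vector lattice of functions $\psi$ for which there are $\psi_k\in C_c(Q_\infty)$ and $r_k\in\cP$ with
\begin{equation}\label{classC}
|\psi-\psi_k|\le r_k\ \text{ a.e.},\qquad\|r_k\|_\bV\to0 .
\end{equation}
The next two statements are essentially known \cite{P79,P80,DMZ}. We prove them in the form we need.

\begin{lem}\label{lem-dom}
For $\psi\in\sU$ there is $r\in\cL^2_\infty(H^1_0)$, with paths in $\cP$, such that $|\psi|\le r$ and $E\|r\|_\bV^2\le C\|\psi\|_\sU^2$. Almost every path of $\psi$ belongs to $\cC$.
\end{lem}
\begin{proof}
Let $r_n$ be the fixed point of the contraction $r\mapsto J_n(\psi\vee r)$ of $\cL^2_\infty(L^2)$. Then $r_n=R(n(\psi-r_n)^+)$ has paths in $\cP$. The difference $e=r_n-\psi$ satisfies
$$de=(Le+L\psi+F+ne^-)\,dt-z\,dW,$$
so It\^o's formula gives $E\|e\|_\bV^2+nE\|e^-\|_\bH^2\le C\|\psi\|_\sU^2$. A weak limit point of $(r_n)$ therefore dominates $\psi$. It has paths in $\cP$, because closed convex sets are weakly closed. Adding the corresponding potential for $-\psi$ proves the first claim. For the second, apply the first to $\psi-\psi_k$, with $\psi_k$ elementary and $\|\psi-\psi_k\|_\sU\le2^{-k}$.
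\end{proof}

\begin{prop}\label{prop-pot}
The potentials are exactly the functions $q=R\mu\in\bV$, where $\mu$ is a positive Radon measure on $Q_\infty$. We always use this everywhere defined version. It has the following properties.
\begin{enumerate}
\item[(i)] With $q=0$ for $t<0$, we have $\mu=(\partial_t-L)q$ as distributions on $\bR\times\cO$, and $\mu^\lambda\to\mu$ vaguely. Moreover $q^*=q_*=q$ for $t>0$.
\item[(ii)] $\int r\,d\mu\le2\|r\|_\bV\|q\|_\bV$ for $r\in\cP$.
\item[(iii)] If $\mu(\{0\}\times\cO)=0$, then each $\psi\in\cC$ has a fine limit $\mu$-a.e., and $\int\psi\,\mu^\lambda\to\int\psi^*d\mu$.
\item[(iv)] If $0\le\nu\le\mu$, then $\|R\nu\|_\bV\le\|q\|_\bV$.
\item[(v)] $\sup_t\|q(t)\|^2\le2\|q\|_\bV^2$, and $q$ is left-continuous with right limits in $L^2$. If $\mu$ is carried by $[0,t_0]\times\cO$, then $q(t)=P_{t-t_0}q(t_0+)$ for $t>t_0$.
\end{enumerate}
\end{prop}
\begin{proof}
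If $R\mu\in\bV$, then $R\mu\in\cP$ by \eqref{resolvent}, and $(\partial_t-L)R\mu=\mu$ by Fubini's theorem. Conversely, let $q\in\cP$. The positive measures $\mu^\lambda=(\partial_t-L)q^\lambda$ converge as distributions, hence vaguely, to $\mu:=(\partial_t-L)q$. For $0\le\zeta\in C_c^\infty((0,\infty)\times\cO)$ put
$$\psi(s,y)=\int\mathsf k(t-s,x,y)\zeta(t,x)\,dt\,dx .$$
This function is continuous and lies in $\sU$, so it satisfies \eqref{classC}. By \eqref{mutual}, $\int|\psi-\psi_k|\,\mu^\lambda\le2\|r_k\|_\bV\|q\|_\bV$, and the same bound follows for the vague limit $\mu$. Hence
$$\int\zeta q^\lambda=\int\psi\,\mu^\lambda\longrightarrow\int\psi\,d\mu=\int\zeta\,R\mu ,$$
and $q=R\mu$ a.e. The function $R\mu$ is excessive for the process $Z$, killed at rate one and on leaving $(0,\infty)\times\cO$. Excessive functions are a.s.\ right-continuous along paths \cite[Theorem II.2.12]{BG}. This completes (i).

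Potentials are lower semicontinuous by Fatou's lemma, so (ii) follows from \eqref{mutual} and vague convergence.

For (iii), \eqref{classC} and (i) give $\psi_k-r_k\le\psi_*\le\psi^*\le\psi_k+r_k$ everywhere on $\{t>0\}$. The integrals of $r_k$ against $\mu$ and against $\mu^\lambda$ tend to $0$, uniformly in $\lambda$. Since $\int\psi_k\,\mu^\lambda\to\int\psi_k\,d\mu$, (iii) follows.

By \eqref{energy}, $\|Rg\|_\bV$ is increasing in $g\ge0$. Thus $\|R(\lambda R_\lambda\nu)\|_\bV\le\|q^\lambda\|_\bV\le\|q\|_\bV$, and \eqref{resolvent} gives (iv).

For (v), we have $\|q^\lambda(t)\|^2\le2\int q^\lambda\mu^\lambda=2\|q^\lambda\|_\bV^2$, and the bound follows by monotone convergence. If $\mu$ is carried by $[0,t_0]\times\cO$, then $q(t)=P_{t-s}q(s)$ for $t>s>t_0$. Taking a weak limit point of $q(s)$ as $s\downarrow t_0$ proves the last claim of (v). For general $\mu$, let $I_k$ be intervals decreasing to the empty set and put $q_k=R(1_{I_k}\mu)$. Then $q_k\to0$ in $\bH$, and weakly in $\bV$ by (iv). By \eqref{mutual}, $\|q_k\|_\bV^2\le\langle q_k,q\rangle_\bV\to0$. On $(t_0,t_1]$, the function $q$ is within $\sqrt2\|R(1_{(t_0,t_1)}\mu)\|_\bV$ in $L^2$ of $R(1_{[0,t_0]}\mu)$, which is uniformly continuous there. Letting $t_0\uparrow t_1$ gives left continuity, and letting $t_1\downarrow t_0$ gives right limits.
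\end{proof}

\subsection{BSPDEs with random measures}

Let $\fM$ be the set of positive random Radon measures $\mu$ on $Q_\infty$ that are carried by $Q$, are adapted (the restriction to $(0,t]\times\cO$ is $\sF_t$-measurable), and have finite energy:
$$\|\mu\|_\fM^2=E\|R\mu\|_\bV^2<\infty .$$
By \eqref{energy}, each nonnegative $g\in\cL^2(L^2)$ belongs to $\fM$, and $\|g\|_\fM\le\|g\|_2$. The phrase ``$\mu$-a.e.'' will include ``almost surely''.

Let $F\in\cV^*$, $z\in\cL^2((L^2)^m)$ and $\mu,\nu\in\fM$. An adapted field $w\in\cV$ with c\`adl\`ag paths in $L^2$ and $\|w(T)\|_2<\infty$ is said to satisfy
\begin{equation}\label{BSPDE}
-dw=F\,dt+d\mu-d\nu-z\,dW
\end{equation}
if, for every $\zeta\in C_c^\infty(\cO)$, a.s.\ for all $t\in[0,T]$,
$$\langle w(t),\zeta\rangle=\langle w(T),\zeta\rangle+\int_t^T\langle F,\zeta\rangle\,ds+\int_{(t,T]\times\cO}\zeta\,d(\mu-\nu)-\int_t^T\langle z,\zeta\rangle\,dW_s .$$
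For $t>T$ we set $w(t)=P_{t-T}w(T)$, $F=-Lw$ and $z=0$. The size of such a representation is
$$M(w)=\|w\|_\cV+\|w(T)\|_2+\|F\|_{\cV^*}+\|z\|_2+\|\mu\|_\fM+\|\nu\|_\fM .$$

\begin{lem}\label{lem-split}
If $w$ satisfies \eqref{BSPDE}, then $w=\psi-R\mu+R\nu$, where $\psi\in\sU$ has drift $F-LR\mu+LR\nu$ and diffusion $z$. For every $\rho\in\fM$, the field $w$ has the fine limit $w^*=\psi^*-R\mu+R\nu$, $\rho$-a.e. Moreover,
$$\|\psi\|_\sU+\|w\|_\cH\le CM(w),\qquad E\int_Q|w^*|\,d\rho\le CM(w)\|\rho\|_\fM .$$
\end{lem}
\begin{proof}
By Proposition \ref{prop-pot}(i) and (v), the right-continuous version of $R\mu$ satisfies $d(R\mu)=LR\mu\,dt+d\mu$. The measures therefore cancel in the equation for $\psi=w+R\mu(\cdot+)-R\nu(\cdot+)$. The remaining claims follow from Lemma \ref{lem-dom} and Proposition \ref{prop-pot}.
\end{proof}

\begin{lem}\label{lem-K}
For $\mu\in\fM$ there is a unique $w=:K\mu$ with $-dw=Lw\,dt+d\mu-z\,dW$ and $w(T)=0$. It satisfies $M(K\mu)\le C\|\mu\|_\fM$. For $g\in\cL^2(L^2)$ and $F\in\cV^*$,
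\begin{equation}\label{duality}
E\int_Qg\,K\mu=2E\langle Rg,R\mu\rangle_\bV-E\int_Qg\,R\mu=E\int_QRg\,d\mu,\qquad E\int_Qg\,KF=\dual F{Rg}.
\end{equation}
\end{lem}
\begin{proof}
Let $q=R\mu$. By Lemma \ref{lem-split}, $w$ solves the equation exactly when $\psi=w+q(\cdot+)$ solves \eqref{linear} with forcing $-2Lq$ and terminal value $q(T+)$. This gives existence, uniqueness and the bound.

The drift of $\psi$ is $L\psi-2Lq$ on all of $[0,\infty)$. It\^o's formula for $\langle\psi,Rg\rangle$ thus gives $E\int g\psi=2E\langle Rg,q\rangle_\bV$, which is the first equality. The second is \eqref{energy} with $g'=\mu^\lambda$ and $\lambda\to\infty$, by Proposition \ref{prop-pot}(iii). The last follows from It\^o's formula for $\langle KF,Rg\rangle$.
\end{proof}

\subsection{An It\^o inequality}

Let $\cG$ be the set of bounded nonnegative predictable fields that vanish outside a deterministic compact subset of $[0,T]\times\cO$. A \emph{test field} is a field $\varphi=R_\lambda g$ with $\lambda>0$ and $g\in\cG$. It is bounded and nonnegative, and $\varphi(0)=0$. The norms $\|\varphi\|_\bV$ and $\|\partial_t\varphi\|_\bH$ are bounded in $\omega$. Since $\varphi=Rg-\lambda R\varphi$ is a difference of bounded potentials, it equals its fine limit everywhere.

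\begin{thm}\label{thm-ito}
Let $w$ satisfy \eqref{BSPDE}. Put $\Theta(s)=\min\{(s-a)^+,b\}$ and $\Phi(s)=\int_0^s\Theta$. Suppose that either
\begin{center}
{\rm(I)} $a=0$, $b=\infty$, $\varphi\equiv1$; \qquad or \qquad {\rm(II)} $a\in\bR$, $0<b<\infty$, $\varphi$ is a test field.
\end{center}
Then
\begin{equation}\label{ito}
E\int_{Q_\infty}\Big(\Phi(w)\partial_t\varphi+\tfrac12\varphi1_{\{a<w<a+b\}}|z|^2\Big)\le E\int_0^\infty\langle F,\varphi\Theta(w)\rangle\,dt+E\int_Q\varphi\,\Theta(w^*)\,d\mu .
\end{equation}
\end{thm}
\begin{proof}
{\bf Step 1.} Suppose that $w_n\to w$, $F_n\to F$ and $z_n\to z$ in $\cL^2_\infty(H^1_0)$, $\cL^2_\infty(H^{-1})$ and $\cL^2_\infty((L^2)^m)$. Then $\varphi\Theta(w_n)$ is bounded in $\cL^2_\infty(H^1_0)$ and converges weakly there to $\varphi\Theta(w)$. So the term of \eqref{ito} containing $F$ converges. The first term vanishes in case (I), and converges in case (II) because $\Phi$ is Lipschitz. The second term is lower semicontinuous by Fatou's lemma.

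For an elementary field, \eqref{ito} holds without its last term. To see this, apply the It\^o--Meyer formula to $\varphi\Phi(w)$ for fixed $x$, integrate in $x$, take expectations and discard $\langle\Phi(w(0)),\varphi(0)\rangle\ge0$. By Lemma \ref{lem-dense} and the preceding paragraph, the same inequality holds for every $w\in\sU$.

\medskip
{\bf Step 2.} In general, write $w=\psi-q+r$ with $q=R\mu$ and $r=R\nu$. The field $w^{j,l}=\psi-q^j+r^l$ belongs to $\sU$. It has diffusion $z$ and drift $F^{j,l}+\mu^j-\nu^l$, where
$$F^{j,l}=F-L(q-q^j)+L(r-r^l).$$
Apply Step 1 to $w^{j,l}$ and discard the contribution of $-\nu^l$, which is nonpositive. We will let $j\to\infty$ and then $l\to\infty$. By the first paragraph of Step 1, it suffices to show that for fixed $l$
\begin{equation}\label{claim}
\limsup_{j\to\infty}E\int\varphi\,\Theta(w^{j,l})\,\mu^j\le E\int_Q\varphi\,\Theta(w^*)\,d\mu .
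\end{equation}
For $j\ge k$ we have $q^j\ge q^k$, so $\varphi\Theta(w^{j,l})\le\chi_k:=\varphi\Theta(w^{k,l})$. Almost every path of $\chi_k$ lies in $\cC$. In case (I) this is because $\cC$ is a lattice. In case (II) it follows from
$$|\varphi\Theta(h)-\varphi'\Theta(h')|\le\|\varphi\|_\infty|h-h'|+b|\varphi-\varphi'| .$$
Also $\chi_k$ is bounded by $|\psi+r^l|$ or by $b\varphi$, hence by a random potential as in Lemma \ref{lem-dom}. Proposition \ref{prop-pot}(iii), the bound \eqref{mutual} and dominated convergence give
$$\lim_{j\to\infty}E\int\chi_k\,\mu^j=E\int_Q\varphi\,\Theta(\psi^*-q^k+r^l)\,d\mu<\infty .$$
By \eqref{resolvent}, $q^k\uparrow q$ and $r^l\le r$ at every point. Letting $k\to\infty$ proves \eqref{claim}.
\end{proof}

\begin{cor}\label{cor-ito}
If $w$ satisfies \eqref{BSPDE}, then $z=0$ a.e.\ on $\{w=0\}$, and
\begin{align}
\|1_{\{w>0\}}z\|_2^2&\le\|w^+(T)\|_2^2+2\dual F{w^+}+2E\int_Q(w^*)^+d\mu,\label{ito-plus}\\
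\|z\|_2^2&\le\|w(T)\|_2^2+2\dual Fw+2E\int_Q(w^*)^+d\mu+2E\int_Q(w^*)^-d\nu .\label{ito-square}
\end{align}
\end{cor}
\begin{proof}
Write $F=f_1+\nabla\cdot g_1$ with square integrable $f_1,g_1$. Use case (II) with $a=-\eps$ and $b=2\eps$. Since $0\le\Theta\le2\eps$ and $|\Phi(s)|\le2\eps|s|$,
$$\tfrac12E\int\varphi1_{\{|w|<\eps\}}|z|^2\le O(\eps)+E\int\varphi1_{\{|w|<\eps\}}|g_1||\nabla w| .$$
The right side tends to $0$, because $\nabla w=0$ a.e.\ on $\{w=0\}$. A test field can be chosen positive on any given compact subset of $(0,T)\times\cO$, so the first claim follows. Case (I) gives \eqref{ito-plus}, because $\int_T^\infty\langle-Lw,w^+\rangle\,dt=\frac12\|w^+(T)\|^2$. Adding \eqref{ito-plus} for $w$ and for $-w$, and using the first claim, gives \eqref{ito-square}.
\end{proof}

\section{Existence and uniqueness of the solution}

\subsection{Solutions and the comparison principle}

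\begin{defn}\label{def-sol}
A quadruple $(u,v,\mu,\nu)$ is a solution of \eqref{RBSPDE} if
\begin{enumerate}
\item[(1)] $u\in\cH$, $v\in\cL^2((L^2)^m)$, and $\mu,\nu\in\fM$ are mutually singular;
\item[(2)] $-du=N(u,v)\,dt+d\mu-d\nu-v\,dW$ in the sense of \eqref{BSPDE}, and $u(T)=G$;
\item[(3)] $\xi\le u\le\eta$, with $u^*=\xi^*$ $\mu$-a.e.\ and $u_*=\eta_*$ $\nu$-a.e.
\end{enumerate}
\end{defn}

Mutual singularity is only a normalization. Subtracting $\mu\wedge\nu$ from both measures preserves (2) and (3), and by Proposition \ref{prop-pot}(iv) it does not increase the energies. By Lemma \ref{lem-split}, $u$ has a fine limit $(\mu+\nu)$-a.e. In particular $\nu=0$ if $\eta\equiv+\infty$. The same lemma shows that, if $h$ satisfies any equation of the form \eqref{BSPDE}, then
\begin{equation}\label{contact}
h\ge\xi\ \Longrightarrow\ (u-h)^*\le0\ \ \mu\text{-a.e.},\qquad h\le\eta\ \Longrightarrow\ (u-h)^*\ge0\ \ \nu\text{-a.e.}
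\end{equation}

Multiply $u,v,\mu,\nu,\xi,\eta$ by $e^{ct}$, where $2c=\Lambda+\alpha$. This rescales the coefficients and adds $-c\vartheta$ to $f$. It preserves Definition \ref{def-sol} and changes all norms by bounded factors. In the proofs of this section we may therefore assume that
\begin{align}
2\,\delta A\cdot\delta p-2\,\delta f\,\delta\vartheta+|\delta z|^2&\ge\alpha|\delta\vartheta|^2,\label{mono}\\
2A\cdot p-2f\vartheta+|z|^2&\ge\alpha(\vartheta^2+|p|^2+|z|^2)-\gamma^2 .\label{coer}
\end{align}

\begin{thm}\label{thm-comp}
For $i=1,2$, let $(A,f_i)$ satisfy $(\cA1)$--$(\cA3)$, and let $(u_i,v_i,\mu_i,\nu_i)$ solve \eqref{RBSPDE} with data $(A,f_i,G_i,\xi_i,\eta_i)$. If
$$G_1\le G_2,\qquad\xi_1\le\xi_2,\qquad\eta_1\le\eta_2,\qquad f_1(u_1,\nabla u_1,v_1)\le f_2(u_1,\nabla u_1,v_1),$$
then $u_1\le u_2$. Moreover, \eqref{RBSPDE} has at most one solution.
\end{thm}
\begin{proof}
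Put $w=u_1-u_2$ and $y=v_1-v_2$. The positive measure in the equation for $w$ is $\mu_1+\nu_2$. Since $u_2\ge\xi_1$ and $u_1\le\eta_2$, \eqref{contact} shows that $w^*\le0$ a.e.\ for this measure. Let $N_2$ be the operator built from $(A,f_2)$. By \eqref{ito-plus} and \eqref{mono},
$$\|1_{\{w>0\}}y\|_2^2\le2\dual{N_2(u_1,v_1)-N_2(u_2,v_2)}{w^+}\le\|1_{\{w>0\}}y\|_2^2-\alpha\|w^+\|_2^2 .$$
Hence $w\le0$. For equal data we get $w=0$, and then $y=0$ by Corollary \ref{cor-ito}. The equation now determines $\mu-\nu$, and mutual singularity determines $\mu$ and $\nu$.
\end{proof}

\subsection{Equations with Laplacian leading part}

Let $K_\lambda$ be the adjoint of $R_\lambda$ on $\cL^2(L^2)$. These operators preserve positivity, obey the resolvent equation, and satisfy $\|\lambda K_\lambda\|\le\lambda/(1+\lambda)$. By \eqref{duality}, $K_0=K$. The \emph{excessive fields} form the closed convex cone
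$$\cS=\{p\in\cL^2(L^2):\ \lambda K_\lambda p\le p\text{ for all }\lambda>0\},$$
and they are nonnegative. For $\varphi=R_\lambda g$ we have $(\partial_t-L)\varphi=g-\lambda R_\lambda g$. Therefore
\begin{equation}\label{test}
p\in\cS\quad\Longleftrightarrow\quad E\int_Qp\,(\partial_t-L)\varphi\ge0\ \text{ for every test field }\varphi .
\end{equation}
By \eqref{duality}, it follows that $K\mu\in\cS$ for all $\mu\in\fM$.

We measure the size of an obstacle by
\begin{equation}\label{gauge}
[\xi]=\sup\Big\{E\int_Q\xi^+g:\ g\in\cL^2(L^2),\ g\ge0,\ \|g\|_\fM\le1\Big\}.
\end{equation}
This functional is increasing and subadditive, and $\|\xi^+\|_2\le[\xi]$. Lemmas \ref{lem-dom} and \ref{lem-split} and Proposition \ref{prop-pot}(ii) give
\begin{equation}\label{gauge-bound}
[\psi]\le C\|\psi\|_\sU\ \text{ for }\psi\in\sU,\qquad[w]\le CM(w)\ \text{ for $w$ as in \eqref{BSPDE}}.
\end{equation}

\begin{prop}\label{prop-Gamma}
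Let $\xi$ be predictable with $[\xi]<\infty$. Then $\cS$ has a least element $p=:\Gamma\xi$ above $\xi$. It has the form $p=K\mu$ with $\mu\in\fM$ and $\|\mu\|_\fM\le[\xi]$, and
$$p^*=\xi^*\qquad\mu\text{-a.e.}$$
\end{prop}
\begin{proof}
{\bf Step 1: penalization.} Let $p_n$ be the fixed point of the contraction $p\mapsto nK_n(\xi\vee p)$ of $\cL^2(L^2)$. Iterating from $0$ shows that $0\le p_n\le p'$ whenever $p'\in\cS$ and $p'\ge\xi$. By the resolvent equation, $p_n=Kg_n$ with $g_n=n(\xi-p_n)^+$. By \eqref{energy} and \eqref{duality},
$$\|g_n\|_\fM^2+n\|(\xi-p_n)^+\|_2^2=E\int_Qg_n\big(p_n+(\xi-p_n)^+\big)=E\int_Qg_n\xi^+\le[\xi]\,\|g_n\|_\fM .$$
Thus $\|g_n\|_\fM\le[\xi]$ and $\|(\xi-p_n)^+\|_2\to0$.

Along a subsequence, $Rg_n$ converges weakly in $\cL^2_\infty(H^1_0)$ to some $q$ with paths in $\cP$. The measure $(\partial_t-L)q$ is carried by $[0,T]\times\cO$. It is adapted, because $q$ is predictable and the filtration is right-continuous. Its restriction $\mu$ to $Q$ therefore belongs to $\fM$, with $\|\mu\|_\fM\le[\xi]$. By \eqref{duality}, for $g\in\cL^2(L^2)$,
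$$E\int_Qg\,p_n\longrightarrow2E\langle Rg,q\rangle_\bV-E\int_Qg\,q .$$
By Proposition \ref{prop-pot}(v), $q-R\mu=P_te$ for some $e\in L^2$. This term contributes nothing to the right side, as one sees by integrating $\frac d{dt}\langle Rg,P_te\rangle$. Hence $p_n$ converges weakly to $p:=K\mu$. It follows that $p\ge\xi$, and that $p$ is the least element of $\cS$ above $\xi$. In particular the whole sequence converges weakly to $p$.

\medskip
{\bf Step 2: reduction to a set.} Fix $\theta\in(0,1)$. Put $D=\{\xi>\theta p\}$ and $\tilde p=\Gamma(p1_D)\le p$. The excessive field $\theta p+(1-\theta)\tilde p$ equals $p$ on $D$ and is at least $\theta p$ off $D$. So it dominates $\xi$, and hence it dominates $p$. This forces $\tilde p=p$. By Step 1, the penalized approximations $\tilde p_n$ of $\tilde p$ satisfy
$$0\le\tilde p_n\le p,\qquad\tilde p_n=K\big(n1_D(p-\tilde p_n)\big),\qquad\tilde p_n\to p\ \text{ weakly}.$$

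{\bf Step 3: the set carrying $\mu$.} Fix a bounded, strictly positive, deterministic $g\in L^2(Q)$. Let $\tau$ be the exit time of $Z$ from $Q$. For each $\omega$ and each $(t,x)\in Q$, set
$$\varphi_n(t,x)=E'\int_0^\tau\exp\Big(-s-n\int_0^s1_D(Z_r)\,dr\Big)g(Z_s)\,ds .$$
This field is predictable, and $0\le\varphi_n\le Rg$. By the Markov property, $\varphi_n=R(g-n1_D\varphi_n)$ at every point of $Q$. Apply \eqref{duality} to $p$ and to $\tilde p_n$:
$$E\int_Q\varphi_n\,d\mu=E\int_Q(g-n1_D\varphi_n)\,p,\qquad E\int_Qn1_D\varphi_n(p-\tilde p_n)=E\int_Q(g-n1_D\varphi_n)\,\tilde p_n .$$
Subtracting gives
$$E\int_Q\varphi_n\,d\mu=E\int_Qg\,(p-\tilde p_n)\longrightarrow0 .$$
Let $\sigma_D=\inf\{s:\int_0^s1_D(Z_r)\,dr>0\}$. For every $n$ we have $\varphi_n\ge E'\int_0^{\tau\wedge\sigma_D}e^{-s}g(Z_s)\,ds$. Since $\tau>0$, we conclude that $\sigma_D=0$ $\bP'$-a.s., for $\mu$-a.e.\ starting point. From such a point, $Z$ spends positive time in $\{\xi>\theta p\}$ during every interval $(0,\eps)$. As $p$ has a fine limit $\mu$-a.e., this gives $\xi^*\ge\theta p^*$ $\mu$-a.e. Now let $\theta\uparrow1$ along a sequence. The opposite inequality holds because $\xi\le p$.
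\end{proof}

We return to two obstacles, with $G$, $\xi$ and $\eta$ fixed. Let $\sD$ be the set of $F\in\cV^*$ for which there are $\pi,\pi'\in\cS$ with
\begin{equation}\label{defD}
[\pi]+[\pi']<\infty,\qquad\xi\le\phi_F+\pi-\pi'\le\eta .
\end{equation}

\begin{thm}\label{thm-lin}
For $F\in\sD$, the problem \eqref{RBSPDE} with $N(u,v)$ replaced by $Lu+F$ has a unique solution $(u_F,v_F,\mu_F,\nu_F)$. It satisfies $\|\mu_F\|_\fM\le[\pi]$ and $\|\nu_F\|_\fM\le[\pi']$. For $F,F'\in\sD$,
\begin{equation}\label{firm}
\|u_F-u_{F'}\|_\cV^2+\tfrac12\|v_F-v_{F'}\|_2^2\le\dual{F-F'}{u_F-u_{F'}} .
\end{equation}
If $\sD$ is nonempty, it is dense in $\cV^*$.
\end{thm}
\begin{proof}
Put $\tilde\xi=\xi-\phi_F$ and $\tilde\eta=\eta-\phi_F$. Starting from $p_0=p_0'=0$, define
$$p_{j+1}=\Gamma(\tilde\xi+p_j'),\qquad p'_{j+1}=\Gamma(p_j-\tilde\eta).$$
By \eqref{defD}, $\tilde\xi+\pi'\le\pi$ and $\pi-\tilde\eta\le\pi'$. By induction the two sequences are well defined, increasing, and bounded by $\pi$ and $\pi'$. Their limits $p,p'$ are excessive. We have $p\ge\tilde\xi+p'$ and $p_{j+1}\le\Gamma(\tilde\xi+p')$, so $p=\Gamma(\tilde\xi+p')$. In the same way $p'=\Gamma(p-\tilde\eta)$.

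By Proposition \ref{prop-Gamma}, $p=K\mu$ and $p'=K\nu$, with $\|\mu\|_\fM\le[\pi]$ and $\|\nu\|_\fM\le[\pi']$. The fields $\phi_F,p,p'$ have fine limits $(\mu+\nu)$-a.e. The same proposition thus gives
$$p^*=\xi^*-\phi_F^*+(p')^*\ \ \mu\text{-a.e.},\qquad(p')^*=p^*+\phi_F^*-\eta_*\ \ \nu\text{-a.e.}$$
So $u_F=\phi_F+p-p'$ yields a solution, once $\mu\wedge\nu$ is removed. It is unique by Theorem \ref{thm-comp}. Inequality \eqref{firm} is \eqref{ito-square} for $u_F-u_{F'}$, where the measure terms vanish by \eqref{contact}.

Finally, for $g\in\cL^2(L^2)$ the pair $(\pi+Kg^-,\pi'+Kg^+)$ shows that $F+g\in\sD$. Since $\cL^2(L^2)$ is dense in $\cV^*$, so is $\sD$.
\end{proof}

\subsection{General case}

If $\sD\ne\emptyset$, then by \eqref{firm} the map $F\mapsto(u_F,v_F)$ has a unique Lipschitz extension to $\cV^*$. The extension still satisfies \eqref{firm} and $\xi\le u_F\le\eta$. No measures are attached to it when $F\notin\sD$.

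\begin{lem}\label{lem-fix}
If $\sD\ne\emptyset$, there is $F\in\cV^*$ such that $Lu_F+F=N(u_F,v_F)$.
\end{lem}
\begin{proof}
Define a continuous map $\mathcal T$ from the Hilbert space $\cV^*\times\cV$ to its dual $\cV\times\cV^*$ by
$$\mathcal T(F,U)=\big(u_F-U,\ F+2Lu_F-LU-N(U,v_F)\big).$$
A zero of $\mathcal T$ gives the required $F$. A continuous monotone map from a Hilbert space to its dual is onto if preimages of bounded sets are bounded \cite[Chapter II]{Br}. We check these two properties.

Let $\delta$ denote increments between two arguments of $\mathcal T$. The pairing of $\delta\mathcal T$ with $(\delta F,\delta U)$ equals
$$\dual{\delta F}{\delta u_F}-2\langle\delta u_F,\delta U\rangle_\cV+\|\delta U\|_\cV^2-\dual{\delta N}{\delta U} .$$
By \eqref{firm}, this is at least
$$\|\delta u_F-\delta U\|_\cV^2+\tfrac12\|\delta v_F\|_2^2-\dual{\delta N}{\delta U},$$
which is nonnegative by \eqref{mono}. So $\mathcal T$ is monotone.

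Now let $\mathcal T(F,U)=(a,b)$ range over a bounded set, and let $C$ depend also on this set and on the data. Put $X=\|u_F\|_\cV+\|v_F\|_2$. Then
$$U=u_F-a,\qquad F=b-La-Lu_F+N(U,v_F),$$
so $\|F\|_{\cV^*}\le C(1+X)$. By \eqref{firm} with $F'=0$,
$$\|u_F\|_\cV^2+\tfrac12\|v_F\|_2^2\le\dual F{u_F}+C(1+X)\le\|u_F\|_\cV^2+\dual{N(U,v_F)}U+C(1+X).$$
Together with \eqref{coer}, this gives $X^2\le C(1+X)$. Hence $X$, $U$ and $F$ are bounded.
\end{proof}

The next lemma is the main step for two obstacles.

\begin{lem}\label{lem-kato}
Suppose that $\xi\le h\le\eta$, that $h(T)=G$, and that
$$-dh=N(h,z)\,dt+d\mu_0-d\nu_0-z\,dW$$
with $\mu_0,\nu_0\in\fM$. Then $\sD\ne\emptyset$, and the element $F$ of Lemma \ref{lem-fix} belongs to $\sD$. More precisely, \eqref{defD} holds with
$$[\pi]+[\pi']\le C\big(\|u_F\|_\cV+\|v_F\|_2+M(h)+\|\gamma\|_2\big).$$
\end{lem}
\begin{proof}
Put $F_h=N(h,z)-Lh$. Then $h=\phi_{F_h}+K\mu_0-K\nu_0$, so $F_h\in\sD$.

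\medskip
{\bf Step 1: approximation.} Write $(u,v)=(u_F,v_F)$, $w=h-u$ and $y=z-v$. Choose $F_k\in\sD$ tending to $F$, with solutions $(u_k,v_k,\mu_k,\nu_k)$. Set $w_k=h-u_k$, $y_k=z-v_k$, and
$$(A_k,f_k)=(A,f)(h,\nabla h,z)-(A,f)(u_k,\nabla u_k,v_k).$$
Define $(\bar A,\bar f)$ in the same way from $(u,v)$. Then $(w_k,\nabla w_k,y_k,A_k,f_k)$ converges to $(w,\nabla w,y,\bar A,\bar f)$ in $L^2(\Omega\times Q)$, and a.e.\ after passing to a subsequence. By the choice of $F$, the error $e_k=Lu_k+F_k-N(u_k,v_k)$ tends to $0$ in $\cV^*$. We have $w_k(T)=0$ and
$$-dw_k=(\nabla\cdot A_k+f_k-e_k)\,dt+d(\mu_0+\nu_k)-d(\nu_0+\mu_k)-y_k\,dW .$$
By \eqref{contact}, $w_k^*\le0$ $\nu_k$-a.e. Apply Theorem \ref{thm-ito} with $a=0$, $b=\eps$ and a test field $\varphi$. For fixed $\eps$ and $k\to\infty$,
\begin{equation}\label{kato-k}
\begin{split}
&E\int_Q\Phi(w_k)\partial_t\varphi+E\int_Q\varphi1_{\{0<w_k<\eps\}}\Big(\tfrac12|y_k|^2+A_k\cdot\nabla w_k\Big)\\
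&\qquad\le E\int_Q\Theta(w_k)(f_k\varphi-A_k\cdot\nabla\varphi)+\eps E\int_Q\varphi\,d\mu_0+o(1).
\end{split}
\end{equation}
Since $w_k^*\ge0$ $\mu_k$-a.e., the same inequality holds for $(-w_k,-y_k,-A_k,-f_k)$, with $\nu_0$ in place of $\mu_0$.

\medskip
{\bf Step 2: the set $\{w=0\}$.} Add the two inequalities. We have $0\le\Theta\le\eps$ and $|\Phi(s)|\le\eps|s|$, and $y_k=0$ on $\{w_k=0\}$ by Corollary \ref{cor-ito}. Fatou's lemma then gives
$$E\int_Q\varphi1_{\{w=0\}}|y|^2\le\liminf_{k\to\infty}E\int_Q\varphi1_{\{|w_k|<\eps\}}|y_k|^2\le O(\eps)+2E\int_Q\varphi1_{\{|w|\le\eps\}}|\bar A||\nabla w| .$$
The right side tends to $0$ with $\eps$, because $\nabla w=0$ on $\{w=0\}$. So $y=0$ on this set as well. Consequently
\begin{equation}\label{local}
\bar A=0\quad\text{and}\quad\bar f=0\qquad\text{a.e.\ on }\{w=0\}.
\end{equation}

{\bf Step 3: a Kato inequality.} By \eqref{mono}, we have $\frac12|y_k|^2+A_k\cdot\nabla w_k\ge-\eps|f_k|$ on $\{0<w_k<\eps\}$. Let $k\to\infty$ in \eqref{kato-k} and divide by $\eps$:
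$$E\int_Q\frac{\Phi(w)}\eps\,\partial_t\varphi\le E\int_Q\frac{\Theta(w)}\eps(\bar f\varphi-\bar A\cdot\nabla\varphi)+E\int_Q\varphi\,d\mu_0+E\int_Q\varphi1_{\{|w|\le\eps\}}|\bar f| .$$
As $\eps\downarrow0$ the last term vanishes by \eqref{local}. We obtain
\begin{equation}\label{kato}
E\int_Qw^+\partial_t\varphi\le\dual{F_+}\varphi+E\int_Q\varphi\,d\mu_0,\qquad F_\pm:=\pm\Big(\nabla\cdot(1_{\{\pm w>0\}}\bar A)+1_{\{\pm w>0\}}\bar f\Big).
\end{equation}
The same holds with $(w^-,F_-,\nu_0)$ in place of $(w^+,F_+,\mu_0)$. Define
$$\pi=K(F_+-Lw^+)+K\mu_0-w^+,\qquad\pi'=K(F_--Lw^-)+K\nu_0-w^- .$$
By \eqref{duality}, inequality \eqref{kato} says that $E\int_Q\pi\,(\partial_t-L)\varphi\ge0$. So $\pi\in\cS$ by \eqref{test}, and likewise $\pi'\in\cS$. Since $w^\pm\ge0$, the bound on $[\pi]+[\pi']$ follows from \eqref{gauge-bound} and $(\cA1)$.

By \eqref{local}, $F_+-F_-=N(h,z)-N(u,v)$, so that $F_+-F_--Lw=F_h-F$. Therefore
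$$\pi-\pi'=\phi_{F_h}-\phi_F+K\mu_0-K\nu_0-h+u=u-\phi_F .$$
As $\xi\le u\le\eta$, this proves \eqref{defD}.
\end{proof}

\begin{lem}\label{lem-est}
Let $(u,v,\mu,\nu)$ solve \eqref{RBSPDE}. Let $h$ satisfy an equation of the form \eqref{BSPDE}, with $\xi\le h\le\eta$. Put
$$X=\|u\|_\cV+\|v\|_2,\qquad Y=M(h)+\|G\|_2+\|\gamma\|_2 .$$
If $\|\mu\|_\fM+\|\nu\|_\fM\le C(X+Y)$, then $\|u\|_\cH+\|v\|_2+\|\mu\|_\fM+\|\nu\|_\fM\le CY$, with a larger constant.
\end{lem}
\begin{proof}
Let $h$ have drift $F_0$, diffusion $z$ and measures $\mu_0,\nu_0$. The field $w=u-h$ satisfies $M(w)\le C(X+Y)$. By \eqref{ito-square} and \eqref{contact},
$$\|v-z\|_2^2\le\|G-h(T)\|_2^2+2\dual{N(u,v)-F_0}w+2E\int_Q|w^*|\,d(\mu_0+\nu_0).$$
By Lemma \ref{lem-split} and $(\cA1)$, this implies $\|v\|_2^2-2\dual{N(u,v)}u\le CY(X+Y)$. Then \eqref{coer} gives $X\le CY$. Hence $M(u)\le CY$, and Lemma \ref{lem-split} bounds $\|u\|_\cH$.
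\end{proof}

We can now prove the main results.

\begin{thm}\label{thm-one}
Let $(\cA1)$--$(\cA3)$ hold, let $\eta\equiv+\infty$, and let $\xi$ be any predictable field with values in $[-\infty,\infty]$. The following are equivalent:
\begin{enumerate}
\item[(a)] RBSPDE \eqref{RBSPDE} has a solution;
\item[(b)] $\xi\le\check\xi$ for some $\check\xi\in\sU$;
\item[(c)] $[\xi]<\infty$.
\end{enumerate}
In that case the solution $(u,v,\mu,0)$ is unique, $[\xi]\le C\|\check\xi\|_\sU$, and
\begin{equation}\label{est-one}
C^{-1}[\xi]-\|\gamma\|_2\ \le\ \|u\|_\cH+\|v\|_2+\|\mu\|_\fM\ \le\ C\big([\xi]+\|G\|_2+\|\gamma\|_2\big),
\end{equation}
where $C$ depends only on $\alpha$, $\Lambda$ and $T$.
\end{thm}
\begin{proof}
Uniqueness is part of Theorem \ref{thm-comp}. If (a) holds, then $\nu=0$, and Lemma \ref{lem-split} gives $\xi\le u\le u+R\mu\in\sU$. This is (b). Moreover $[\xi]\le[u]\le CM(u)$, which with $(\cA1)$ gives the lower bound in \eqref{est-one}. By \eqref{gauge-bound}, (b) implies (c), with $[\xi]\le C\|\check\xi\|_\sU$.

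Assume (c). For every $F\in\cV^*$, condition \eqref{defD} holds with $\pi=\Gamma(\xi-\phi_F)$ and $\pi'=0$, and
$$[\pi]\le C[\xi-\phi_F]\le C\big([\xi]+\|G\|_2+\|F\|_{\cV^*}\big).$$
So $\sD=\cV^*$. For the element $F$ of Lemma \ref{lem-fix}, the solution given by Theorem \ref{thm-lin} solves \eqref{RBSPDE}. Since $F=N(u,v)-Lu$, it satisfies
$$\|\mu\|_\fM\le C\big([\xi]+\|G\|_2+\|\gamma\|_2+\|u\|_\cV+\|v\|_2\big).$$
The upper bound in \eqref{est-one} follows from Lemma \ref{lem-est} with $h=\Gamma\xi$, because $C^{-1}[\xi]\le M(\Gamma\xi)\le C[\xi]$.
\end{proof}

\begin{thm}\label{thm-two}
Let $(\cA1)$--$(\cA3)$ hold, and let $\xi,\eta$ be any predictable fields with values in $[-\infty,\infty]$. Then RBSPDE \eqref{RBSPDE} has a solution if and only if there are $h$, $z$ and $\mu_0,\nu_0\in\fM$ such that
\begin{equation}\label{moko}
\xi\le h\le\eta,\qquad-dh=\nabla\cdot A(h,\nabla h,z)\,dt+d\mu_0-d\nu_0-z\,dW
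\end{equation}
in the sense of \eqref{BSPDE}. In that case the solution is unique, and
\begin{equation}\label{est-two}
\|u\|_\cH+\|v\|_2+\|\mu\|_\fM+\|\nu\|_\fM\le C\big(M(h)+\|G\|_2+\|\gamma\|_2\big),
\end{equation}
where $C$ depends only on $\alpha$, $\Lambda$ and $T$.
\end{thm}
\begin{proof}
A drift in $\cL^2(L^2)$ is a difference of two elements of $\fM$. A solution therefore satisfies \eqref{moko}, with $f^\pm(u,\nabla u,v)$ absorbed into the measures.

Conversely, assume \eqref{moko}. Redefine $h(T)$ to be $G$, and, writing $h_T$ for the old value, add to $\mu_0$ and $\nu_0$ respectively
$$f^-(h,\nabla h,z)\,dt\,dx+(h_T-G)^+\delta_T(dt)\,dx,\qquad f^+(h,\nabla h,z)\,dt\,dx+(h_T-G)^-\delta_T(dt)\,dx .$$
For a nonnegative $e\in L^2(\Omega,\sF_T;L^2)$ we have $\|e\,\delta_T\|_\fM^2=\frac12\|e\|_2^2$. So the new value of $M(h)$ is bounded by the right side of \eqref{est-two}, and $h$ now satisfies the hypothesis of Lemma \ref{lem-kato}. This hypothesis is preserved by the normalization leading to \eqref{mono} and \eqref{coer}.

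By Lemma \ref{lem-kato}, the element $F$ of Lemma \ref{lem-fix} lies in $\sD$. The solution given by Theorem \ref{thm-lin} then solves \eqref{RBSPDE}. Its measures satisfy the hypothesis of Lemma \ref{lem-est}, which gives \eqref{est-two}. Uniqueness is part of Theorem \ref{thm-comp}.
\end{proof}

\begin{rmk}
In Theorem \ref{thm-one}, $u$ is the least supersolution above $\xi$. Indeed, suppose that $h\ge\xi$, $h(T)\ge G$ and $-dh=N(h,z)\,dt+d\mu_0-z\,dW$. Then $h$ solves the problem with obstacles $h$ and $+\infty$, so $u\le h$ by Theorem \ref{thm-comp}.
\end{rmk}

\section{Connections with the quasi-continuous theory}

Recall from \cite{P79,QW} that a function $h$ on $[0,T)\times\cO$ is quasi-continuous if it is continuous on the complements of open sets $O_n$ whose parabolic capacities tend to $0$. The latter means that there are deterministic $\phi_n\in\sU$ with $\phi_n\ge1$ a.e.\ on $O_n$ and $\|\phi_n\|_\sU\to0$.

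\begin{prop}\label{prop-qc}
In Theorem \ref{thm-one}, suppose that (b) holds, that $\xi$ is a.s.\ quasi-continuous on $[0,T]\times\cO$ in the sense of \cite{QW}, and that $\xi(T)\le G$. Then $u$ has continuous paths in $L^2$ and an a.s.\ quasi-continuous version, $\mu$ is a stochastic regular measure in the sense of \cite{QW}, and $\int_Q(u-\xi)\,d\mu=0$ a.s.
\end{prop}
\begin{proof}
Put $F=N(u,v)-\Delta u\in\cV^*$. By \cite[Corollary 4.10]{QW}, the equation with drift $\Delta u'+F$, terminal value $G$ and obstacle $\xi$ has a solution $(u',v',\mu')$, with $u'\ge\xi$, that has all the listed properties. By Theorem \ref{thm-comp} for this linear equation, it is enough to check that $(u',v',\mu',0)$ satisfies Definition \ref{def-sol}.

Regularity of $\mu'$ provides an adapted parabolic potential $U\in\cH$, with continuous paths and $U(0)=0$, such that $\mu'=(\partial_t-\Delta)U$. The function $e^{-t}U$, continued after $T$ by the semigroup $P$, lies in $\cP$ and has measure $e^{-t}\mu'$. Hence $\mu'\in\fM$ by Proposition \ref{prop-pot}(iv).

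Fix $\omega$, and let $h$ be quasi-continuous. Lemma \ref{lem-dom} gives $r_n\in\cP$ with $\|r_n\|_\bV\to0$ and $r_n\ge1$ a.e.\ on $O_n$. Since $r_n=r_n^*$, we have $r_n\ge1$ everywhere on $O_n\cap\{t>0\}$. By Proposition \ref{prop-pot}(ii), at $\mu'$-a.e.\ point some $r_n$ is smaller than $1$. Started from such a point, $Z$ stays outside $O_n$ for a positive time, so $h^*=h$ there. Taking $h=u'$ and $h=\xi$ gives condition (3) of Definition \ref{def-sol}.
\end{proof}

By Remark \ref{rmk-QW}, Theorem \ref{thm-one} and Proposition \ref{prop-qc} together contain \cite[Theorem 4.12]{QW}, and they extend it to all coefficients satisfying $(\cA1)$--$(\cA3)$. We close with three remarks on the hypotheses.

\begin{rmk}
Theorem \ref{thm-one} applies to every bounded predictable obstacle that vanishes outside a fixed compact subset of $\cO$, for instance to the indicator of an arbitrary predictable set with such support. The solution may then jump. Take $A=p$, $f=0$, $G=0$ and $\xi=e(x)1_{\{t<T/2\}}$, where $0\le e\in C_c^\infty(\cO)$ and $e\ne0$. The least supersolution vanishes on $[T/2,T]$ and is at least $e$ before $T/2$.
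\end{rmk}

\begin{rmk}\label{rmk-two}
Condition \eqref{moko} involves neither $f$ nor $G$. If $A(0,0,0)=0$, it holds with $h=0$ for all predictable obstacles $\xi\le0\le\eta$. Its dependence on $A$ cannot be removed, and it is not enough that an It\^o field lie between the obstacles. Indeed, let $\xi=\eta=0$, $f=0$ and $A=p+g(x)$, where $g\in(L^2)^d$ and $\nabla\cdot g$ is not a measure. A solution would have $u=0$, $v=0$ and $\nu-\mu=\nabla\cdot g$ on $(0,T)\times\cO$, which is impossible.
\end{rmk}

\begin{rmk}\label{rmk-sharp}
Let $\cO=\bR^d$, $f=0$ and $A=ap+\sigma z$, with constant $\sigma$ and constant symmetric $a$. Conditions $(\cA1)$--$(\cA3)$ hold exactly when $b=a-\frac12\sigma\sigma^\top$ is positive definite. This is also the exact range in which \eqref{est-one} holds.

To see this, suppose that $e\cdot be\le0$ for a unit vector $e$. Choose a real $g_n$ with $\|g_n\|=1$ whose Fourier transform is supported within distance $1/n$ of $\pm ne$. On this support $k\cdot bk\le3|b|$. Solve $-\partial_tU=\nabla\cdot(b\nabla U)$, $U(T)=g_n$, by the Fourier transform. By It\^o's formula,
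$$u(t,x)=U(t,x-\sigma W_t),\qquad v=-\sigma^\top\nabla u$$
solve \eqref{RBSPDE} with $\xi\equiv-\infty$, $\eta\equiv+\infty$ and $\|G\|_2=1$. However, $\|u\|_\cV\ge(n-1)\sqrt T\,e^{-3|b|T}$, which is unbounded in $n$.
\end{rmk}

\end{document}
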